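\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsthm,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ces}{\xrightarrow{\mathrm{C}}}

\begin{document}

\begin{frontmatter}

\title{Local weak limits for collapsed branching processes: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee, Deka and Olvera-Cravioto stated that the in-components of finitely many uniformly chosen vertices of a collapsed branching process can be coupled with independent copies of a marked branching process stopped at an exponential time. We give a short proof by counting, in which a linear recursion replaces the construction and analysis of an explicit coupling. We also show that the statement, as printed, is true if and only if the out-degrees are constant. For random out-degrees the marks of all non-root individuals must be size-biased, and the resulting branching process may explode. Under the original hypotheses we prove the corrected coupling up to any finite depth, and for entire in-components whenever the limit is almost surely finite. In the remaining case, no limit can be coupled with entire in-components. The proof also gives almost sure convergence of the neighborhood frequencies.
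\end{abstract}

\end{frontmatter}

\section{Introduction}

A collapsed branching process (CBP) is a directed random multigraph built in two stages. First, a tree is grown one node at a time, each newcomer selecting a parent with probability proportional to a function $f$ of the parent's degree. Then the nodes are divided, in order of arrival, into families of i.i.d.\ sizes $D_1^+,D_2^+,\dots$, and each family is contracted to a vertex. Garavaglia and van der Hofstad \cite{GH} introduced the model for families of constant size and studied its degrees.

This paper concerns the local weak limit \cite{AS,BS} of the CBP, in the directed sense of \cite{GHL}: from a uniformly chosen vertex one follows inbound edges, recording out-degrees as marks. For trees the limit was found by Rudas, T\'oth and Valk\'o \cite{RTV}, using the work of Nerman \cite{Nerman}. Affine preferential attachment graphs were treated through P\'olya urns in \cite{BBCS} and, with random out-degrees, in \cite{GHHR}. The general CBP is the subject of the main theorem of Banerjee, Deka and Olvera-Cravioto \cite[Theorem~1]{BDO}; all our references are to the arXiv version. It asserts that the in-components of $m$ uniformly chosen vertices can be coupled, with probability tending to one, with independent copies of a randomly stopped branching process whose marks are i.i.d.\ with the law of $D_1^+$. The proof in \cite{BDO} builds this process alongside an exploration of the graph, using an internal clock and dummy nodes, and controls the resulting errors in six lemmas.

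Our aim is a simpler proof, but the statement must first be corrected, because \emph{it is false unless $D_1^+$ is constant}. A vertex with $d$ outbound edges has $d$ chances to join a given in-component, so every mark other than the root's is size-biased. The same bias appears in the affine models of \cite{GHHR}. Counting edges is enough to refute the unbiased statement (Proposition~\ref{P.Bias}). Moreover, size-biased marks can have infinite mean, and the limiting process can then explode (Proposition~\ref{P.Finite}).

Theorem~\ref{T.Main} below is the corrected result. It keeps the hypotheses of \cite{BDO}, including the requirement of only a first moment for $D_1^+$. It couples neighborhoods of every finite depth, and it couples entire in-components in every case where some limit allows this. For constant out-degrees it gives exactly \cite[Theorem~1]{BDO}.

The proof counts the vertices whose neighborhood is a given finite tree $\tau$. Such a neighborhood is created by adding the youngest leaf to a smaller tree, and is destroyed by the next edge it receives. The count therefore satisfies a linear recursion, whose limiting form is the recursion for a Markov chain observed at an exponential time. Induction on the size of $\tau$ gives almost sure convergence of the frequencies, and the couplings follow for all $m$ at once. Since $\tau$ is fixed, we need no bound on the size of an in-component and no comparison of clocks. The price is that our coupling is not explicit. The only limit theorem for branching processes that we use is Nerman's ratio theorem, which is also used in \cite{BDO}. We apply it once, to the total weight of the tree before collapsing.

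The counting method has precedents for trees. Recording a subtree together with the order of its births is an idea from \cite{RTV}. Stochastic approximation is used to obtain local limits in \cite{ABBP} and, closest to our argument, in \cite{BBDS}, which treats attachment trees with delay. Iyer \cite{Iyer} proves a strong law for the total weight and derives degree distributions from such a law. To carry the method through the collapsing, we add one \emph{node} at a time and observe that a vertex lies in only boundedly many neighborhoods of a given marked shape.

Section~\ref{S.Model} defines the model and Section~\ref{S.Limit} states the theorem. Section~\ref{S.Properties} explains why both changes to the original statement are necessary. The proofs are in Section~\ref{S.Proofs}.

\section{The collapsed branching process}\label{S.Model}

Let $\mathbb{N}=\{1,2,\dots\}$ and $f:\mathbb{N}\to(0,\infty)$. Let $\xi_f$ be the pure birth process that starts at $0$ and jumps from $j$ to $j+1$ at rate $f(j+1)$. Consider the continuous-time branching process started from one individual, in which each individual bears children according to its own independent copy of $\xi_f$. Its individuals are called \emph{nodes} and are numbered $1,2,\dots$ in order of birth. Let $\cT_k$ be the genealogical tree of the first $k$ nodes. The \emph{weight} of a node with $j$ children is $f(j+1)$, and $W_k$ is the total weight of $\cT_k$. By the lack of memory of the exponential distribution,
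\begin{equation}\label{E.Attach}
P(\text{$u$ is the parent of node $k+1$}\mid \cT_k)=\frac{\text{weight of $u$ in $\cT_k$}}{W_k},\qquad u\le k.
\end{equation}

Let $D_1^+,D_2^+,\dots$ be i.i.d.\ and independent of the branching process, with probability mass function $h$ on $\mathbb{N}$ and mean $\mu$. Put $S_n=D_1^++\dots+D_n^+$ and $S_0=0$. The $i$th \emph{family} is $V(i)=\{S_{i-1}+1,\dots,S_i\}$, and $v(k)$ is the index of the family containing node $k$.

Let $\Gamma_k$ be the multigraph with \emph{vertices} $1,\dots,v(k)$ that has one edge from $v(j)$ to $v(u)$ for each node $2\le j\le k$, where $u$ is the parent of $j$. Every edge is a loop or points to an older vertex. Vertex $i$ carries the mark $D_i^+$, even if some nodes of $V(i)$ are not yet born, so its out-degree is at most its mark. The CBP on $n$ vertices is $G(V_n,E_n)=\Gamma_{S_n}$, with $V_n=\{1,\dots,n\}$.

\section{Coupling with a size-biased branching process}\label{S.Limit}

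For $\theta>0$ let
\[
\hat\rho(\theta)=E\left[\int_0^\infty e^{-\theta t}\,\xi_f(dt)\right]=\sum_{n=1}^\infty\prod_{j=1}^n\frac{f(j)}{\theta+f(j)}.
\]
Our hypotheses are those of \cite{BDO}.

\begin{assumption}\label{A.Main}
The mean $\mu$ is finite, and:
\begin{enumerate}
\item[(i)] $\hat\rho(\lambda)=1$ for some $\lambda>0$;
\item[(ii)] $C_f:=\sup_j f(j)/j<\infty$;
\item[(iii)] $f_*:=\inf_j f(j)>0$;
\item[(iv)] $\lim_{\theta\downarrow\underline\theta}\hat\rho(\theta)>1$, where $\underline\theta=\inf\{\theta>0:\hat\rho(\theta)<\infty\}$.
\end{enumerate}
\end{assumption}

Let $h^*(d)=d\,h(d)/\mu$ be the size-biased out-degree distribution. The limit is the following marked branching process, started from a root born at time $0$. An individual with mark $d$ bears children according to the sum of $d$ independent copies of $\xi_f$, started at its birth. The marks are independent; \emph{the root's mark has law $h$ and every other mark has law $h^*$}. Let $\cT^*(t)$ be the marked tree of all individuals born by time $t$, with edges directed towards the root. Let $\chi$ be an independent exponential random variable of rate $\lambda$. The process $\cT^c(\cdot)$ of \cite{BDO} is defined in the same way, except that all marks have law $h$.

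The \emph{in-component} $\cG_i^{(n)}$ is the marked multigraph, rooted at $i$, that $G(V_n,E_n)$ induces on the vertices having a directed path to $i$. In a rooted directed multigraph $G$, the \emph{depth} of a vertex is the length of a shortest directed path from it to the root, or $\infty$ if there is none. For $R\in\mathbb{N}\cup\{\infty\}$, the \emph{neighborhood} $[G]_R$ consists of the root, all edges pointing to vertices of depth less than $R$, and the endpoints of these edges. In particular,
\[
[\cG_i^{(n)}]_\infty=\cG_i^{(n)}\qquad\text{and}\qquad[\cT^*(t)]_\infty=\cT^*(t).
\]
We write $G\simeq G'$ if some bijection of the vertices preserves the root, the marks and the multiplicities of all directed edges and loops.

By Assumption~\ref{A.Main}(ii), $\xi_f$ does not explode. Hence each individual of $\cT^*(\chi)$ has finitely many children, and $[\cT^*(\chi)]_R$ is almost surely finite when $R<\infty$.

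\begin{theorem}\label{T.Main}
Let Assumption~\ref{A.Main} hold, and fix $R\in\mathbb{N}\cup\{\infty\}$.
\begin{enumerate}
\item[i)] For every finite rooted marked tree $T$, as $n\to\infty$,
\[
\frac1n\sum_{i=1}^n 1\big([\cG_i^{(n)}]_R\simeq T\big)\to P\big([\cT^*(\chi)]_R\simeq T\big)\qquad\text{a.s.}
\]
\item[ii)] If $R=\infty$, assume that $\cT^*(\chi)$ is almost surely finite. Fix $m\in\mathbb{N}$, and let $I_{n,1},\dots,I_{n,m}$ be uniform on $V_n$ and independent of each other and of the graph. Then the graph and these vertices can be coupled with i.i.d.\ copies $(\chi_j,\cT_j^*(\cdot))_{1\le j\le m}$ of $(\chi,\cT^*(\cdot))$ so that, as $n\to\infty$,
\[
P\Big([\cG^{(n)}_{I_{n,j}}]_R\simeq[\cT_j^*(\chi_j)]_R\ \text{ for all }1\le j\le m\Big)\to1.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C.Whole}
Let Assumption~\ref{A.Main} hold. If $E[(D_1^+)^2]<\infty$, then for every $m$ the coupling in Theorem~\ref{T.Main}(ii) exists for entire in-components. If $D_1^+$ is constant, then $\cT^*(\cdot)$ has the law of $\cT^c(\cdot)$, and both parts of \cite[Theorem~1]{BDO} hold as stated there.
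\end{corollary}

\section{Properties of the local limit}\label{S.Properties}

Assumption~\ref{A.Main} is in force from now on, and $I_n=I_{n,1}$. In our notation, \cite[Theorem~1]{BDO} is Theorem~\ref{T.Main}(ii) with $R=\infty$, with $\cT^c$ in place of $\cT^*$, and without the finiteness condition. The first proposition shows that $\cT^c$ fails already at depth one.

\begin{proposition}\label{P.Bias}
If $D_1^+$ is not almost surely constant, then there are no couplings under which $P\big([\cG_{I_n}^{(n)}]_1\simeq[\cT^c(\chi)]_1\big)\to1$.
\end{proposition}

The discrepancy arises in Step~3(c) of the construction in \cite[Section~5.1]{BDO}. That step copies into the tree the out-degree of a vertex which was selected because one of its edges reaches the explored set. Such an out-degree does not have law $h$. The number of children of the root has the same law in $\cT^c(\chi)$ and $\cT^*(\chi)$, so the limiting in-degree distribution in \cite{BDO} is unaffected. Quantities that involve the marks of in-neighbors, such as PageRank, should be computed from $\cT^*(\chi)$.

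The second proposition shows that the finiteness condition depends only on $h$, that it can fail when $\mu<\infty$, and that it cannot be removed.

\begin{proposition}\label{P.Finite}
Let $\cD_1,\cD_2,\dots$ be independent, with $\cD_1$ of law $h$ and the others of law $h^*$.
\begin{enumerate}
\item[i)] The tree $\cT^*(\chi)$ is almost surely finite if and only if
\begin{equation}\label{E.Finite}
\sum_{r=1}^\infty\frac1{\cD_1+\dots+\cD_r}=\infty\qquad\text{a.s.}
\end{equation}
\item[ii)] Condition \eqref{E.Finite} holds if $E[(D_1^+)^2]<\infty$. It fails if $h(d)\sim c\,d^{-\gamma}$ as $d\to\infty$, with $c>0$ and $2<\gamma<3$.
\item[iii)] If \eqref{E.Finite} fails, then the sizes $|\cG_{I_n}^{(n)}|$ are not tight, and no random graph $G$ admits couplings under which $P(\cG_{I_n}^{(n)}\simeq G)\to1$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{S.Proofs}

\subsection{Patterns}\label{SS.Patterns}

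Fix $R\in\mathbb{N}\cup\{\infty\}$. We regard a vertex with mark $d$ as having $d$ numbered \emph{slots}, and each edge as landing on one slot of the vertex it points to. In $\Gamma_k$, the slots of vertex $i$ are the nodes of $V(i)$, born or not, and the edge of a node lands on its parent. In $\cT^*(t)$, the slots of an individual are its copies of $\xi_f$, and the edge of a child lands on the copy that produced it. A slot on which $j$ edges land has weight $f(j+1)$. A slot in a neighborhood is \emph{open} if its vertex has depth less than $R$. Every edge landing on an open slot belongs to the neighborhood, so the weight of an open slot can be read from the neighborhood.

A \emph{pattern} is a marked tree of height at most $R$ on a vertex set $\{1,\dots,r\}$, in which each vertex other than the root $1$ sends one edge to a specified slot of a smaller vertex. There are countably many patterns. If a neighborhood in $\Gamma_k$ or $\cT^*(t)$ is a finite tree, numbering its vertices from oldest to youngest gives its pattern. Any other neighborhood is assigned the symbol $\partial$. For a pattern $\tau$ with $|\tau|=r$ vertices we write:
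\begin{itemize}
\item $w(\tau)$ for the total weight of its open slots;
\item $d(\tau)$ for the mark of vertex $r$;
\item $\tau^-$, if $r\ge2$, for the pattern obtained by deleting vertex $r$;
\item $a(\tau)$, if $r\ge2$, for the weight in $\tau^-$ of the slot to which vertex $r$ attaches;
\item $p(\tau)$ for the probability that $[\cT^*(\chi)]_R$ has pattern $\tau$.
\end{itemize}

Up to a possible explosion, the pattern of $[\cT^*(t)]_R$ is a Markov chain in $t$. It leaves $\tau$ at rate $w(\tau)$ and never returns. If $|\tau|\ge2$, it can enter $\tau$ only from $\tau^-$, which it does at rate $a(\tau)h^*(d(\tau))$. Let $q(\tau)$ be the probability that the chain visits $\tau$ before time $\chi$. Comparing exponential clocks gives $p(\tau)=q(\tau)\lambda/(\lambda+w(\tau))$ and, for $|\tau|\ge2$, $q(\tau)=q(\tau^-)a(\tau)h^*(d(\tau))/(\lambda+w(\tau^-))$. That is,
\begin{equation}\label{E.Limit}
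\Big(1+\frac{w(\tau)}{\lambda}\Big)p(\tau)=q(\tau)=
\begin{cases}
h(d(\tau)), & |\tau|=1,\\[2pt]
a(\tau)\,h^*(d(\tau))\,p(\tau^-)/\lambda, & |\tau|\ge2.
\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{T.Main}}

The first two lemmas are known; see \cite[Section~2.3]{Iyer} for strong laws of the first kind, and Mercer \cite{Mercer} for the second.

\begin{lemma}\label{L.Weight}
Almost surely, $W_k/k\to\lambda$.
\end{lemma}

\begin{proof}
We use the following case of \cite[Theorem~6.3]{Nerman}. Consider a branching process with a non-lattice reproduction process $\xi$ and Malthusian rate $\lambda>0$. Let $\phi(t)=g(\xi(t))$ with $g\ge0$. Suppose that, for some $\beta\in(0,\lambda)$, both $\int_0^\infty e^{-\beta t}\xi(dt)$ and $\sup_{t\ge0}e^{-\beta t}\phi(t)$ have finite mean. Evaluate each individual's copy of $\phi$ at its current age, and average over the individuals born by time $t$. Then, almost surely on survival, this average converges to $\lambda\int_0^\infty e^{-\lambda s}E[\phi(s)]\,ds$ as $t\to\infty$.

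Take $\xi=\xi_f$ and $\phi(t)=f(\xi_f(t)+1)$. By Assumption~\ref{A.Main}(iv), there is $\beta>0$ with $1<\hat\rho(\beta)<\infty$, and necessarily $\beta<\lambda$. By (ii),
\[
\sup_{t\ge0}e^{-\beta t}\phi(t)\le C_f\Big(1+\int_0^\infty e^{-\beta s}\xi_f(ds)\Big),
\]
which has finite mean. The process survives since $f>0$, and it does not explode since $W_k\le2C_fk$. At the birth of node $k$ the average is $W_k/k$. Finally, $\phi$ is the jump rate of $\xi_f$, so the limit is $\lambda\hat\rho(\lambda)=\lambda$.
\end{proof}

\begin{lemma}\label{L.Mercer}
Let $b\ge0$. If real numbers $y_k$ satisfy $y_k+\frac bk\sum_{j\le k}y_j\to(1+b)c$, then $y_k\to c$.
\end{lemma}

\begin{proof}
Subtracting $c$ from each $y_k$, we may assume $c=0$. Put $s_k=\sum_{j\le k}y_j$ and $\varepsilon_k=y_k+bs_k/k$. Then $(1+b/k)s_k=s_{k-1}+\varepsilon_k$, so $|s_k|\le|s_{k-1}|+|\varepsilon_k|$. As $\varepsilon_k\to0$, we get $s_k/k\to0$, and hence $y_k\to0$.
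\end{proof}

The next lemma is the main step. Let $N_k(\tau)$ be the number of vertices of $\Gamma_k$ whose neighborhood has pattern $\tau$.

\begin{lemma}\label{L.Count}
For every pattern $\tau$, almost surely, $N_k(\tau)/k\to p(\tau)/\mu$.
\end{lemma}

\begin{proof}
All limits below hold almost surely, and $x_k\ces x$ means $\frac1k\sum_{j\le k}x_j\to x$. Let $\sF_k$ be generated by $\cT_k$ and the entire sequence $(D_i^+)$. By independence, \eqref{E.Attach} also holds conditionally on $\sF_k$. If the variables $Y_k$ are uniformly bounded and $Y_k$ is $\sF_{k+1}$-measurable, the strong law for bounded martingale differences gives
\begin{equation}\label{E.Martingale}
Y_k-E[Y_k\mid\sF_k]\ces0.
\end{equation}

We use induction on $r=|\tau|$, and abbreviate $w=w(\tau)$, $d=d(\tau)$ and $y_k=N_k(\tau)/k\in[0,1]$. Write
\[
N_{k+1}(\tau)-N_k(\tau)=A_k-L_k,
\]
where $A_k$ and $L_k$ count the neighborhoods that acquire and lose the pattern $\tau$ when node $k+1$ arrives. Let $v=v(k+1)$. We need two deterministic facts.

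\begin{enumerate}
\item[(a)] \emph{A neighborhood in $\Gamma_k$ changes exactly when the new edge lands on one of its open slots. It then gains that edge, and nothing else except possibly $v$ and the loops at $v$.} Indeed, the new edge starts at $v$, and no other vertex points to $v$, so the depth of every other vertex is unchanged.

\item[(b)] \emph{There is a constant $K=K(\tau)$ such that each vertex lies in at most $K$ neighborhoods with pattern $\tau$ or $\tau^-$.} Indeed, let $\Delta$ be the largest mark in $\tau$. The root of such a neighborhood is reached from the given vertex by a directed path of fewer than $r$ edges, all of whose vertices have out-degree at most $\Delta$. So $K=r\Delta^r$ will do.
\end{enumerate}

\emph{Losses.} By (a) and (b), $L_k\le K$. By \eqref{E.Attach}, a neighborhood with pattern $\tau$ loses it with conditional probability at most $w/W_k$. Equality holds if the neighborhood does not contain $v$, since all its slots are then born. Hence, by (b),
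\[
\frac{w\,(N_k(\tau)-K)}{W_k}\le E[L_k\mid\sF_k]\le\frac{w\,N_k(\tau)}{W_k}.
\]
Lemma~\ref{L.Weight} and \eqref{E.Martingale} now give
\begin{equation}\label{E.Loss}
L_k-\frac w\lambda\,y_k\ces0.
\end{equation}

\emph{Gains.} We claim that
\begin{equation}\label{E.Gain}
A_k\ces q(\tau)/\mu.
\end{equation}
By the strong law of large numbers, $S_n\sim\mu n$, and $nh(d)+o(n)$ of the first $n$ families have size $d$. Since $S_{n+1}/S_n\to1$, the nodes that \emph{begin} a family of size $d$ have density $h(d)/\mu$ in $\mathbb{N}$, and the nodes that \emph{belong} to one have density $d\,h(d)/\mu=h^*(d)$.

If $r=1$, then $A_k$ is the indicator that node $k+1$ begins a family of size $d$. This proves \eqref{E.Gain}, because $q(\tau)=h(d)$.

Let $r\ge2$. Put $e_k=1(D_v^+=d)$, and let $e_k'$ be the indicator that $D_v^+=d$ and $v$ has no loop before node $k+1$ arrives. Both are $\sF_k$-measurable, and we have just seen that $e_k\ces h^*(d)$. If $e_k=1$, then fewer than $d$ nodes of $V(v)$ are born, each with fewer than $d$ children. So node $k+1$ creates a loop with conditional probability at most $C_fd^2/W_k$, which tends to $0$. By \eqref{E.Martingale}, the nodes that create a loop in a family of size $d$ have density zero. Each of them causes $e_k'\ne e_k$ for at most $d$ values of $k$, so $e_k'\ces h^*(d)$ as well.

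Suppose a neighborhood acquires the pattern $\tau$. It was connected, it has gained an edge, and it is now a tree, so it has also gained a vertex. By (a), this is its youngest vertex $v$. Therefore $e_k=1$, the previous pattern was $\tau^-$, and the new edge landed on the slot prescribed by $\tau$. In particular $A_k\le K$, by (b). Conversely, if $e_k'=1$, then any neighborhood with pattern $\tau^-$ that does not contain $v$ acquires the pattern $\tau$ when the new edge lands on that slot. Hence
\[
e_k'\,\frac{a(\tau)\,(N_k(\tau^-)-K)}{W_k}\le E[A_k\mid\sF_k]\le e_k\,\frac{a(\tau)\,N_k(\tau^-)}{W_k}.
\]
By the induction hypothesis and Lemma~\ref{L.Weight}, both fractions converge to $a(\tau)p(\tau^-)/(\lambda\mu)$. Using \eqref{E.Martingale}, we get $A_k\ces h^*(d)a(\tau)p(\tau^-)/(\lambda\mu)$. By \eqref{E.Limit}, this is \eqref{E.Gain}.

\emph{Conclusion.} We have $N_k(\tau)=N_1(\tau)+\sum_{j<k}(A_j-L_j)$. Dividing by $k$ and using \eqref{E.Loss}, \eqref{E.Gain} and \eqref{E.Limit}, we obtain
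\[
y_k+\frac w\lambda\cdot\frac1k\sum_{j\le k}y_j\ \to\ \frac{q(\tau)}\mu=\Big(1+\frac w\lambda\Big)\frac{p(\tau)}\mu.
\]
Lemma~\ref{L.Mercer} gives $y_k\to p(\tau)/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}]
Let $\nu_n$ be the empirical distribution of the patterns (or $\partial$) of the $n$ neighborhoods in $G(V_n,E_n)$. By Lemma~\ref{L.Count} and $S_n/n\to\mu$, almost surely
\[
\nu_n(\tau)=N_{S_n}(\tau)/n\to p(\tau)\qquad\text{for every pattern }\tau.
\]
Summing over the finitely many patterns isomorphic to $T$ proves (i).

In (ii), $[\cT^*(\chi)]_R$ is almost surely finite, so $p$ is a probability distribution on patterns. By dominated convergence, as in Scheff\'e's lemma,
\[
E\|\nu_n-p\|_{\mathrm{TV}}=E\sum_\tau\big(p(\tau)-\nu_n(\tau)\big)^+\to0.
\]
Let $\mathbf X_n$ be the vector of patterns at $I_{n,1},\dots,I_{n,m}$, and let $\mathbf X$ be the vector of patterns of the trees $[\cT_j^*(\chi_j)]_R$. Given the graph, $\mathbf X_n$ has law $\nu_n^{\otimes m}$, while $\mathbf X$ has law $p^{\otimes m}$. A maximal coupling of these two discrete vectors therefore satisfies
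\[
P(\mathbf X_n\ne\mathbf X)=\big\|E[\nu_n^{\otimes m}]-p^{\otimes m}\big\|_{\mathrm{TV}}\le m\,E\|\nu_n-p\|_{\mathrm{TV}}\to0.
\]
Now sample the graph and its $m$ vertices from their conditional law given $\mathbf X_n$, and sample $(\chi_j,\cT_j^*(\cdot))_{j\le m}$ from its conditional law given $\mathbf X$. Both sides have the required laws. On $\{\mathbf X_n=\mathbf X\}$, all $m$ pairs of marked neighborhoods are isomorphic.
\end{proof}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Proposition~\ref{P.Bias}]
Let $d$ be the smallest integer with $h(d)>0$, so that $d<\mu$. Let $Z_n$ count the edges that point to $I_n$ from vertices with mark $d$. Each such vertex sends out at most $d$ edges, so $E[Z_n]\le d\,h(d)$. Let $Z$ count the children of the root of $\cT^c(\chi)$ that have mark $d$. Since $E[\xi_f(\chi)]=\hat\rho(\lambda)=1$, we have $E[Z]=\mu h(d)$. Couplings as in the statement would make $Z_n$ converge to $Z$ in distribution. Fatou's lemma would then give $\mu h(d)\le d\,h(d)$, a contradiction.
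\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.Finite}]
(i) Consider the chain of Section~\ref{SS.Patterns} with $R=\infty$. Let $\tau_1,\tau_2,\dots$ be its successive states and $\zeta\le\infty$ its explosion time. The marks, in order of birth, are distributed as $\cD_1,\cD_2,\dots$. The pattern $\tau_r$ has $\Sigma_r=\cD_1+\dots+\cD_r$ slots and $r-1<\Sigma_r$ edges, so
\[
f_*\Sigma_r\le w(\tau_r)\le2C_f\Sigma_r.
\]
Given the states, $\zeta$ is a sum of independent exponential variables with rates $w(\tau_r)$. Such a sum is almost surely finite if $\sum_r1/w(\tau_r)<\infty$, and almost surely infinite otherwise \cite[Theorem~2.3.2]{Norris}. Thus \eqref{E.Finite} is equivalent to $\zeta=\infty$ a.s. The claim follows because $P(|\cT^*(\chi)|=\infty)=P(\zeta\le\chi)=E[e^{-\lambda\zeta}]$.

(ii) If $E[\cD_2]=E[(D_1^+)^2]/\mu$ is finite, then $\Sigma_r=O(r)$ a.s., which gives \eqref{E.Finite}. In the second case, put $\alpha=\gamma-2\in(0,1)$. There is $c'>0$ with $P(\cD_2>x)\ge c'x^{-\alpha}$ for all $x\ge1$. For $1<s<1/\alpha$,
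\[
P(\Sigma_r\le r^s)\le P(\cD_2\le r^s)^{r-1}\le\exp\big(-c'(r-1)r^{-s\alpha}\big),
\]
which is summable in $r$. By the Borel--Cantelli lemma, almost surely $\Sigma_r>r^s$ for all large $r$, and the series in \eqref{E.Finite} converges.

(iii) By (i), $\delta:=P(|\cT^*(\chi)|=\infty)>0$. An infinite, locally finite tree has vertices at every depth. Theorem~\ref{T.Main}(ii) therefore gives
\[
\liminf_{n\to\infty}P\big(|\cG_{I_n}^{(n)}|>R\big)\ge\delta\qquad\text{for every }R\in\mathbb{N},
\]
so the sizes are not tight. If $P(\cG_{I_n}^{(n)}\simeq G)\to1$, then $G$ is almost surely finite, because in-components are. The sizes would then converge in distribution to $|G|$, and so be tight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Whole}]
By Proposition~\ref{P.Finite}(i) and (ii), $\cT^*(\chi)$ is almost surely finite, so Theorem~\ref{T.Main}(ii) applies with $R=\infty$. If $D_1^+$ is constant, then $h^*=h$.
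\end{proof}

\end{document}
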